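\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\LARGE Exact and Asymptotic Identification of an Unknown\\ Quantum State by Local Measurements
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{\emph{Abstract--}This paper settles the question of whether orthogonal quantum states that can be identified with arbitrarily small error by local operations and classical communication (LOCC) can also be identified by LOCC with no error. The answer is no. Three pure states of two qutrits are exhibited for which the infimum of the error probability is zero, while no strategy attains it, even with infinitely many rounds. Both the number of pure states and the local dimensions are the smallest possible. No such gap occurs when the supports of the states span the whole space.}

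\section{Introduction}\label{sec:intro}

Suppose that two distant parties, Alice and Bob, share a quantum system prepared in one of finitely many known, mutually orthogonal states. They take turns measuring their own parts of the system and announcing the outcomes. Such procedures are called local operations and classical communication (LOCC). The goal is to name the state without error.

This goal has two readings. One may ask for a single strategy that never errs, or for a sequence of strategies whose error probabilities tend to zero. Most impossibility proofs in the subject address the first reading, whereas an experiment can only test the second. Whether the two agree was left undecided by Kleinmann, Kampermann, and Bru\ss~\cite{KKB}. Fu, Leung, and Man\v{c}inska~\cite[Sec.~5]{FLM} list it as an open problem, together with the same question for implementing projective and general measurements.

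In the cases decided so far, the two readings agree. Two orthogonal pure states can always be identified exactly~\cite{WSHV}, and the nine product states of Bennett et al.~\cite{Bennett} cannot be identified in either sense. Agreement holds for complete product bases~\cite{KKB}, for projective measurements with product projectors, and for unextendible product bases of two qutrits~\cite{FLM}. Further necessary conditions for vanishing error are given in \cite{CH,Cohen}. On the other hand, the set of LOCC operations is known not to be closed~\cite{CCL,CLMOW}. Those examples prescribe a quantum output, and their proofs measure the entanglement left in it. An identification problem has no such output.

In this paper we show that the two readings differ for the three states
\begin{equation}\label{E:intro}
\ket{00},\qquad \frac{1}{\sqrt2}\ket{11}\pm\left(\frac{\sqrt2}{3}\bigl(\ket{10}+\ket{01}\bigr)+\frac16\bigl(\ket{20}+\ket{02}\bigr)\right).
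\end{equation}
We take the approach that Dayanik, Goulding, and Poor~\cite{DGP} use for sequential detection and identification. The Bayes risk is written in terms of a sufficient statistic that moves in a convex set, and truncated problems are compared with their limit by means of concavity. In \cite{DGP} each observation carries a delay cost, and an optimal strategy exists. Here rounds are free, but we find a hidden running cost. Vanishing error forces this cost to zero, and a strategy that pays nothing makes no progress.

Several tools come from elsewhere. Separately concave functions were linked to martingales of this kind by Aumann and Hart~\cite{AH}. Alternating weak measurements go back to Fortescue and Lo~\cite{FL}. Our concave function is, up to normalization, the entanglement monotone used in \cite{CLMOW}, and a cubic loss per round appears in the analysis of the AND function in \cite{BGPW}. The new step is to build the equality case of that monotone into the geometry of three states, so that a classical guess enforces it.

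In Sec.~\ref{sec:problem} we state the problem in Bayesian terms, and in Sec.~\ref{sec:posterior} we express the risk through a pair of positive matrices and describe its dynamics.

In Sec.~\ref{sec:solution} we place \eqref{E:intro} in a family with a parameter $c$ and find a threshold at $c=2/3$. Below it, exact identification needs a number of rounds of order $(2/3-c)^{-1/2}$. Above it, the error is bounded away from zero. At the threshold, the error vanishes only in the limit. In particular, the number of rounds needed for exact identification is unbounded in a fixed dimension. The earlier examples of Xin and Duan~\cite{XD} need growing dimension.

In Sec.~\ref{sec:special} we prove that the two readings do agree when one party holds a qubit, and when the supports of the states span the space. This shows that the example is minimal, and it answers both questions of \cite{FLM} on measurements for two parties.

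\section{Problem statement}\label{sec:problem}

Let $\rho_1,\ldots,\rho_M$ be density matrices on $\C^{d_A}\otimes\C^{d_B}$ with mutually orthogonal supports, and let $P_k$ be the projector onto the support of $\rho_k$. The system is in state $\rho_\mu$, where the unobservable index $\mu$ is uniform on $\{1,\ldots,M\}$. We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, and $x^+\triangleq x\vee0$.

A \emph{strategy} $\delta$ is a rooted tree in which every node has finitely or countably many children. At each node one party applies a measurement with Kraus operators $K_j$, one for each child, where $\sum_jK_j^\dagger K_j=I$. The outcome $j$ is announced, and this completes one \emph{round}. The operators may map into spaces of any finite dimension. Trivial measurements are allowed, so a strategy that stops is regarded as continuing with trivial rounds. Unannounced outcomes and discarded ancillas need no separate treatment, since the parties may always announce more and ignore it.

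Let $R_N(\delta)$ be the \emph{Bayes risk} after $N$ rounds, that is, the error probability of the best guess of $\mu$ from the first $N$ outcomes. It is nonincreasing in $N$. Define
\[
R^N\triangleq\inf_\delta R_N(\delta)\quad\text{and}\quad R^*\triangleq\lim_{N\to\infty}R^N .
\]
We say that the states are
\begin{itemize}
\item \emph{finitely identifiable} if $R_N(\delta)=0$ for some $\delta$ and some $N$;
\item \emph{identifiable} if $\lim_{N\to\infty}R_N(\delta)=0$ for some $\delta$;
\item \emph{asymptotically identifiable} if $R^*=0$.
\end{itemize}
These are perfect discrimination in the classes $\mathrm{LOCC}_{\mathbb N}$, $\mathrm{LOCC}$, and $\overline{\mathrm{LOCC}}$ of \cite{CLMOW}. Each property implies the next. The problem is to decide whether the last implies either of the others.

\section{Posterior analysis and formulation as an optimal stopping problem}\label{sec:posterior}

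In this section we reduce a strategy to the motion of a sufficient statistic. The facts collected here are elementary and well known.

For a node $v$, let $K$ be the product of Alice's Kraus operators on the path to $v$, and put $A_v\triangleq K^\dagger K$. Define $B_v$ in the same way for Bob. Given $\mu=k$, the node is reached with probability $\tr[\rho_k(A_v\otimes B_v)]$. Thus $(A_v,B_v)$ determines the posterior distribution of $\mu$. Choosing the most probable index at each node of depth $|v|=N$ gives the following.

\begin{proposition}\label{P:risk}
For every strategy $\delta$ and every $N\ge0$,
\[
R_N(\delta)=\sum_{|v|=N}h(A_v,B_v),\qquad\text{where}\quad h(A,B)\triangleq\frac1M\min_{l}\sum_{k\ne l}\tr[\rho_k(A\otimes B)].
\]
\end{proposition}

Let $\Q$ be the law of the outcomes when the input is maximally mixed. Under $\Q$, node $v$ has probability $\tr A_v\tr B_v/(d_Ad_B)$. Let $\alpha_n$ and $\beta_n$ be the matrices $A_v/\tr A_v$ and $B_v/\tr B_v$ at the node reached after $n$ rounds.

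\begin{proposition}\label{P:dynamics}
(a) The root carries $(I,I)$. If Alice measures at a node carrying $(A,B)$, its children carry pairs $(A_j,B)$ with $A_j\ge0$ and $\sum_jA_j=A$. Every such splitting of $A$ can be realized. The same holds for Bob.

(b) For every bilinear function $L$ and every $N$, we have $\sum_{|v|=N}L(A_v,B_v)=L(I,I)$.

(c) The processes $\alpha_n$, $\beta_n$, and $\alpha_n\otimes\beta_n$ are martingales under $\Q$.
\end{proposition}

\begin{proof}
The children have $A_j=K^\dagger K_j^\dagger K_jK$, and these sum to $A$. Conversely, given a splitting, take $K_j=A_j^{1/2}K^{-1}$, where $K^{-1}$ is the pseudo-inverse. Complete the measurement by the projector onto the orthogonal complement of the range of $K$, an outcome that never occurs. Then $K_jK=A_j^{1/2}$. This proves (a), and (b) follows by induction on $N$. Under $\Q$, child $j$ has conditional probability $\tr A_j/\tr A$ and Bob's matrix is unchanged, which gives (c).
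\end{proof}

\begin{remark}
Let $(\mathbb Mf)(A,B)$ be the infimum, over all splittings by either party, of the sum of $f$ over the children. Backward induction gives $R^N=(\mathbb M^Nh)(I,I)$. So $R^*$ is the value of a controlled stopping problem with terminal cost $h$, obtained from its truncations as in \cite{DGP}. We are asking whether an optimal strategy must exist when this value is zero.
\end{remark}

We also need a way to finish. For an operator $E$ on the joint space, put $\Off(E)\triangleq\sum_{j\ne k}P_jEP_k$.

\begin{lemma}\label{L:finish}
If a node carries $(A,B)$ with $\Off(A\otimes B)=0$, and $A$ or $B$ has rank one, then one more round identifies the state without error.
\end{lemma}

\begin{proof}
The first condition says that the possible states at the node still have orthogonal supports. If $A$ has rank one, then in all of them Alice's part is the same pure state. Bob's parts are therefore orthogonal, and he can tell them apart. The other case is symmetric.
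\end{proof}

\section{Solution via a separately concave function}\label{sec:solution}

In this section $d_A=d_B=M=3$. Fix $c\in[0,1/\sqrt2)$ and define
\[
e_0\triangleq\ket0,\qquad e_1\triangleq\ket1,\qquad e_2\triangleq c\ket1+\sqrt{\tfrac12-c^2}\,\ket2 .
\]
The states to be identified are the orthonormal vectors
\begin{equation}\label{E:states}
\psi_0\triangleq e_0\otimes e_0,\qquad \psi_\pm\triangleq\frac{e_1\otimes e_1\pm w}{\sqrt2},\qquad\text{where}\quad w\triangleq e_2\otimes e_0+e_0\otimes e_2 .
\end{equation}
For $c=2/3$ they are the states \eqref{E:intro}.

We write $a_{ij}\triangleq\langle e_i|A|e_j\rangle$ and $a_i\triangleq a_{ii}$, and likewise $b_{ij}$ and $b_i$. Since $e_0,e_1,e_2$ form a basis, splittings of $A$ correspond exactly to splittings of the matrix $(a_{ij})$ into positive semidefinite matrices. At the root, both $(a_{ij})$ and $(b_{ij})$ equal
\[
G\triangleq\begin{pmatrix}1&0&0\\0&1&c\\0&c&1/2\end{pmatrix}.
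\]

\subsection{A family of finite strategies}

We begin with strategies in which the parties alternately remove small pieces of $G$.

\begin{proposition}\label{P:strategy}
Let $n\ge1$ and $c\le c_n\triangleq\frac23-\frac1{6n^2}$. Then $R_{2n+2}(\delta)=0$ for some strategy $\delta$.
\end{proposition}

\begin{proof}
Put $y_j=(j/n)^2$ for $0\le j\le n$. Put $x_0=0$, $x_{n+1}=1$, and $x_j=(y_{j-1}+y_j)/2$ for $1\le j\le n$. The sums
\[
\sum_{j=0}^n(x_{j+1}-x_j)f(y_j)\qquad\text{and}\qquad\sum_{j=1}^n(y_j-y_{j-1})f(x_j)
\]
are the trapezoidal and midpoint rules for $\int_0^1f$ on the grid $(y_j)$. Both are exact for $f(t)=1$ and $f(t)=t$. For $f(t)=\sqrt t$, the first equals $\sum_{j=1}^n(2j-1)^2/(2n^3)=c_n$. The second equals some $c_n'\ge c_n$, by concavity. Hence, with
\[
J=\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
F(t,\theta)=\begin{pmatrix}0&0&0\\0&1&\theta\sqrt t\\0&\theta\sqrt t&t\end{pmatrix},
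\]
we have
\begin{equation}\label{E:decomp}
G=J+\sum_{j=0}^n(x_{j+1}-x_j)F(y_j,c/c_n)=J+\sum_{j=1}^n(y_j-y_{j-1})F(x_j,c/c_n').
\end{equation}
For $|\theta|\le1$, the matrix $F(t,\theta)$ is a convex combination of the positive rank-one matrices $F(t,1)$ and $F(t,-1)$.

Alice uses the first decomposition in \eqref{E:decomp} and Bob the second. They treat their terms in the order Alice $n$, Bob $n$, Alice $n-1$, \dots, Bob $1$, Alice $0$. To treat a term, the party splits the current matrix into the two rank-one parts of that term and the remainder. They go on to the next term only if the outcome is the remainder.

Suppose that Alice obtains a rank-one part of her term $j$. Then $a_{0i}=0$ for every $i$, and $a_2=y_ja_1$. At that moment Bob has $b_0=1$, $b_1=y_j$, and $b_{01}=b_{02}=0$. Thus $(A\otimes B)\psi_0=0$ and
\[
2\langle\psi_+|A\otimes B|\psi_-\rangle=a_1b_1-a_2b_0=0,
\]
so Lemma~\ref{L:finish} applies. If Bob obtains a rank-one part of his term $j$, then Alice has $a_0=1$ and $a_1=x_j$, and the same argument applies.

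If all $2n+1$ outcomes are remainders, both matrices equal $J$. Then $A\otimes B$ annihilates $\psi_+$ and $\psi_-$, and the state is $\psi_0$.
\end{proof}

\begin{corollary}\label{C:upper}
If $c=2/3$, then $R^{2n+2}\le1/(4n^4)$ for every $n\ge1$.
\end{corollary}

\begin{proof}
Apply the strategy and the guesses designed for $c_n$. On $[0,2/3]$ we have $\|de_2/dc\|^2=1/(1-2c^2)\le9$. Hence
\[
\|\psi_k(2/3)-\psi_k(c_n)\|\le\|e_2(2/3)-e_2(c_n)\|\le1/(2n^2).
\]
The event that the guess differs from $k$ is represented by an operator between $0$ and $I$ that annihilates $\psi_k(c_n)$. Its probability under $\psi_k(2/3)$ is therefore at most the square of this distance.
\end{proof}

\subsection{Some properties of a concave function}

We now turn to lower bounds. For $x,y\ge0$ let
\[
u(x,y)\triangleq\sqrt{x\wedge y}\,\Bigl(x\vee y+\frac{x\wedge y}3\Bigr).
\]
If $a_0b_0>0$, define
\[
U(A,B)\triangleq a_0b_0\,u\Bigl(\frac{a_1}{a_0},\frac{b_1}{b_0}\Bigr),\qquad m(A,B)\triangleq\sqrt{\frac{a_1}{a_0}\wedge\frac{b_1}{b_0}} .
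\]
If $a_0b_0=0$, define $U(A,B)\triangleq\sqrt{a_1b_1(a_1b_0+a_0b_1)}$ and $m(A,B)\triangleq0$. In both cases,
\begin{equation}\label{E:Ulower}
U(A,B)\ge\sqrt{a_1b_1\,(a_1b_0\vee a_0b_1)} .
\end{equation}
Also $U(I,I)=4/3$ and $m(I,I)=1$.

The next lemma shows that $U$ is concave in each argument, and that each decrease of $m$ has a price. This is the hidden running cost.

\begin{lemma}\label{L:concave}
Let $A=\sum_jA_j$ be a splitting, and put $a_0^{(j)}=\langle e_0|A_j|e_0\rangle$. Then
\[
U(A,B)\ge\sum_j\Bigl\{U(A_j,B)+\tfrac13\,a_0^{(j)}b_0\bigl[(m(A,B)-m(A_j,B))^+\bigr]^3\Bigr\}.
\]
The same holds for splittings of $B$.
\end{lemma}

\begin{proof}
Suppose first that $m(A,B)=0$. The cubic terms vanish. One of $a_0,a_1,b_0,b_1$ is zero, and it is zero for every child as well. If $a_1=0$ or $b_1=0$, all values of $U$ involved are zero. If $a_0=0$, then $U=a_1\sqrt{b_0b_1}$ is additive. If $b_0=0$, then $U=b_1\sqrt{a_0a_1}$, and the claim is the Cauchy--Schwarz inequality.

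Now let $t=m(A,B)>0$ and $y=b_1/b_0\ge t^2$. Consider the affine function
\[
L(x)=\lambda x+\gamma,\qquad\lambda=\frac{y+t^2}{2t}\ge\sqrt y,\qquad\gamma=\frac{ty}2-\frac{t^3}6 .
\]
For $0\le s\le\sqrt y$, expansion gives
\[
L(s^2)-u(s^2,y)=(s-t)^2\Bigl(\frac y{2t}-\frac{2s+t}6\Bigr).
\]
If $s\le t$, the last factor is at least $(t-s)/3$, because $y\ge t^2$. If $s\ge t$, it is nonnegative, because $y\ge st$. For $x\ge y$, the function $u(x,y)$ is affine in $x$ with slope $\sqrt y\le\lambda$. Therefore
\begin{equation}\label{E:tangent}
L(x)\ge u(x,y)+\tfrac13\bigl[(t-\sqrt{x\wedge y})^+\bigr]^3\qquad\text{for every }x\ge0 .
\end{equation}
Moreover, $L(x)=u(x,y)$ at $x=a_1/a_0$. Indeed, either $x=t^2$, or else $x\ge y=t^2$ and both sides equal $tx+t^3/3$.

The linear function $b_0(\lambda a_1+\gamma a_0)$ of Alice's matrix thus equals $U(A,B)$ at $A$. At $A_j$ it is at least the $j$th term in braces. This follows from \eqref{E:tangent} if $a_0^{(j)}>0$, and from $\lambda\ge\sqrt y$ if $a_0^{(j)}=0$. Summing over $j$ proves the claim, and the case of $B$ is symmetric.
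\end{proof}

Let $\E_0$ denote expectation when the state is $\psi_0$, so that a node has probability $a_0b_0$. Let $m_n$ be the value of $m$ after $n$ rounds, and define the accumulated cost
\[
\Lambda_N(\delta)\triangleq\frac13\,\E_0\sum_{n=0}^{N-1}\bigl[(m_n-m_{n+1})^+\bigr]^3 .
\]
Applying Lemma~\ref{L:concave} at every node of depth less than $N$ gives
\begin{equation}\label{E:budget}
\sum_{|v|=N}U(A_v,B_v)+\Lambda_N(\delta)\le\frac43 .
\end{equation}

Next we show that a small risk forces the terminal values of $U$ to be large and those of $m$ to be small. This is where the choice of states matters.

\begin{lemma}\label{L:terminal}
Let $R=R_N(\delta)$. Then
\[
\text{(a)}\quad\E_0\,m_N\le2R^{1/4},\qquad\qquad\text{(b)}\quad\sum_{|v|=N}U(A_v,B_v)\ge2c-6R^{1/4}.
\]
\end{lemma}

\begin{proof}
All sums run over nodes of depth $N$. At such a node put $p_k=\langle\psi_k|A\otimes B|\psi_k\rangle$ and
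\[
X=a_1b_0,\quad Y=a_0b_1,\quad Z=a_1b_1,\quad S=a_2b_0+a_0b_2,\quad C=\operatorname{Re}(a_{12}b_0+a_0b_{12}).
\]
By Proposition~\ref{P:dynamics}(b), each of $p_0,p_+,p_-,X,Y,Z,S$ sums to $1$, while $\sum C=2c$ and $\sum a_2b_2=1/4$. Let $D_0,D_+,D_-$ be the sets of nodes at which the best guess is $0,+,-$, and let $D=D_+\cup D_-$. Put
\[
\varepsilon=3R=\sum_k\sum_{v\notin D_k}p_k .
\]
With $W=\langle w|A\otimes B|w\rangle$, the definition \eqref{E:states} gives
\begin{equation}\label{E:ZW}
Z+W=p_++p_-,\qquad Z-W=2\operatorname{Re}\langle\psi_+|A\otimes B|\psi_-\rangle\le2\sqrt{p_+p_-}.
\end{equation}

Since $XY=p_0Z$ and $Z\le p_++p_-$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{E:min}
\sum(X\wedge Y)\le\sum\sqrt{p_0Z}\le\Bigl(\sum_{D_0}Z\Bigr)^{1/2}+\Bigl(\sum_Dp_0\Bigr)^{1/2}\le\sqrt{2\varepsilon}.
\end{equation}
The left side equals $\E_0m_N^2$. Hence $\E_0m_N\le(6R)^{1/4}$, which proves (a).

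For (b), we first compare $S$ with $Z$. We have $W=S+2\operatorname{Re}(a_{20}b_{02})\le S+2\sqrt{p_0a_2b_2}$. So, by \eqref{E:ZW},
\[
(Z-S)^+\le2\sqrt{p_+p_-}+2\sqrt{p_0a_2b_2}.
\]
On $D$ we use the bounds
\[
\sum_D\sqrt{p_+p_-}\le\Bigl(\sum_{D_+}p_-\Bigr)^{1/2}+\Bigl(\sum_{D_-}p_+\Bigr)^{1/2}\le\sqrt{2\varepsilon},\qquad
\sum_D\sqrt{p_0a_2b_2}\le\frac{\sqrt\varepsilon}2 .
\]
On $D_0$ we use $\sum_{D_0}(Z-S)^+\le\sum_{D_0}Z\le\varepsilon\wedge1\le\sqrt\varepsilon$. Because $\sum S=\sum Z$, it follows that
\begin{equation}\label{E:SZ}
\sum(S-Z)^+=\sum(Z-S)^+\le(2\sqrt2+2)\sqrt\varepsilon\le5\sqrt\varepsilon .
\end{equation}

Finally, positivity gives $|a_{12}|^2\le a_1a_2$ and $|b_{12}|^2\le b_1b_2$. Thus, at every node,
\begin{align*}
C&\le\sqrt{Xa_2b_0}+\sqrt{Ya_0b_2}\le\sqrt{(X+Y)S}\\
&\le\sqrt{(X\vee Y)Z}+\sqrt{(X\vee Y)(S-Z)^+}+\sqrt{(X\wedge Y)S}.
\end{align*}
The first of the last three terms is at most $U$, by \eqref{E:Ulower}. Sum over the nodes, and apply the Cauchy--Schwarz inequality to the other two, using $\sum(X\vee Y)\le2$, \eqref{E:SZ}, and \eqref{E:min}. We obtain
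\[
2c\le\sum U+(\sqrt{10}+2^{1/4})\,\varepsilon^{1/4}\le\sum U+6R^{1/4}.\qedhere
\]
\end{proof}

\subsection{The threshold}

Combining \eqref{E:budget} with Lemma~\ref{L:terminal}(b), we see that every strategy satisfies
\begin{equation}\label{E:key}
\Lambda_N(\delta)\le\frac43-2c+6R_N(\delta)^{1/4}\qquad\text{for every }N.
\end{equation}
This leads to the main result.

\begin{theorem}\label{T:main}
Consider the states \eqref{E:states}.

(a) If $c<2/3$, they are finitely identifiable. The least number of rounds $N(c)$ that suffices satisfies
\[
(4-6c)^{-1/2}\le N(c)\le2\bigl\lceil(4-6c)^{-1/2}\bigr\rceil+2 .
\]

(b) If $c=2/3$, they are asymptotically identifiable but not identifiable. That is, $R^*=0$, while $\lim_NR_N(\delta)>0$ for every strategy $\delta$. Moreover, for every $N\ge4$,
\[
(24N^2)^{-4}\le R^N\le\tfrac14\lfloor N/2-1\rfloor^{-4}.
\]

(c) If $c>2/3$, then $R^*\ge\bigl((3c-2)/9\bigr)^4>0$.
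\end{theorem}

\begin{proof}
The upper bounds in (a) and (b) are Proposition~\ref{P:strategy} and Corollary~\ref{C:upper}. Part (c) follows from \eqref{E:key}, since $\Lambda_N\ge0$.

For the lower bounds in (a) and (b), fix $\delta$ and $N\ge1$, and put $r=R_N(\delta)^{1/4}$. Since $m_0=1$, the $N$ numbers $(m_n-m_{n+1})^+$ have sum at least $(1-m_N)^+$. Convexity of the cube and Lemma~\ref{L:terminal}(a) give
\[
\Lambda_N(\delta)\ge\frac{\E_0[(1-m_N)^+]^3}{3N^2}\ge\frac{1-3\,\E_0m_N}{3N^2}\ge\frac{1-6r}{3N^2}.
\]
With \eqref{E:key}, this shows that $1-6r\le N^2(4-6c+18r)$. Taking $r=0$ gives the lower bound in (a). Taking $c=2/3$ gives $r\ge1/(24N^2)$, which is the lower bound in (b).

It remains to exclude infinite strategies when $c=2/3$. Suppose that $R_N(\delta)\to0$. The sequence $\Lambda_N(\delta)$ is nonnegative and nondecreasing, and it tends to zero by \eqref{E:key}. So it is identically zero. Then, under $\psi_0$, the sequence $m_n$ is almost surely nondecreasing, and $\E_0m_N\ge1$ for every $N$. This contradicts Lemma~\ref{L:terminal}(a).
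\end{proof}

\section{Special cases and consequences}\label{sec:special}

We return to general orthogonal states $\rho_1,\ldots,\rho_M$ and identify two settings in which no gap occurs.

\subsection{A necessary condition}

An exact strategy must preserve orthogonality at each step, a fact exploited in \cite{WH}. The next lemma shows what remains of this when the error only tends to zero. Related conditions appear in \cite{KKB,CH,Cohen}.

\begin{lemma}\label{L:first}
Suppose that $R^*=0$ and $d_A\ge2$. Then Bob's identity matrix is a finite sum of nonzero matrices $B_j\ge0$ with the following property. For each $j$ there is a nonzero traceless Hermitian matrix $H_j$ such that
\[
\Off(I\otimes B_j)=\Off(H_j\otimes B_j)=0 .
\]
\end{lemma}

\begin{proof}
Norms in this proof are Hilbert--Schmidt norms. For a density matrix $E$, put $t_k=\tr(P_kE)$. Then $\|P_jEP_k\|^2\le t_jt_k$, and so $\|\Off(E)\|^2\le2\sum_{k\ne l}t_k$ for every $l$. Also $t_k\le\tr(\rho_kE)/\kappa$, where $\kappa$ is the smallest nonzero eigenvalue of any $\rho_k$. By Propositions~\ref{P:risk} and \ref{P:dynamics}(c), the process $O_n=\Off(\alpha_n\otimes\beta_n)$ is a $\Q$-martingale with $O_0=0$ and
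\[
\E_{\Q}\|O_N\|^2\le\frac{2M}{\kappa}\,\E_{\Q}h(\alpha_N,\beta_N)=\frac{2M}{\kappa\,d_Ad_B}\,R_N(\delta).
\]

Let $g(\beta)$ be the minimum of $\|\Off(H\otimes\beta)\|$ over traceless Hermitian $H$ of norm one. This function is continuous. For $\eta>0$, let $\tau$ be the first $n<N$ with $g(\beta_n)\le\eta$, and let $\tau=N$ if there is none. For $n<\tau$ we have
\[
\|O_{n+1}-O_n\|\ge\eta\,\|\alpha_{n+1}-\alpha_n\|.
\]
This follows from the definition of $g$ if Alice measures, and the right side is zero if Bob does. Martingale increments are orthogonal, so
\[
\eta^2\,\E_{\Q}\|\alpha_\tau-I/d_A\|^2\le\E_{\Q}\|O_\tau\|^2\le\E_{\Q}\|O_N\|^2 .
\]

Choose a sequence of triples $(\delta,N,\eta)$ along which $\eta\to0$ and $R_N(\delta)/\eta^2\to0$. Then $\alpha_\tau\to I/d_A$ and $O_\tau\to0$ in probability. Moreover, $g(\beta_\tau)\wedge h(\alpha_\tau,\beta_\tau)\le\eta+h(\alpha_N,\beta_N)$, which tends to zero in mean. Let $\nu$ be a weak limit point of the laws of $\beta_\tau$. It has mean $I/d_B$, and it is carried by the compact set of density matrices $\beta$ with
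\[
\Off(I\otimes\beta)=0\quad\text{and}\quad g(\beta)\wedge h(I,\beta)=0 .
\]
If $h(I,\beta)=0$, then $(I\otimes\beta)P_k=0$ for all but at most one $k$. In that case $\Off(H\otimes\beta)=0$ for every $H$. Thus $g=0$ throughout this compact set. Its convex hull contains $I/d_B$, and Carath\'eodory's theorem gives the required finite sum.
\end{proof}

\subsection{One party holds a qubit}

\begin{theorem}\label{T:qubit}
If $d_A=2$ or $d_B=2$, then $R^*=0$ implies that the states can be identified without error in three rounds.
\end{theorem}

\begin{proof}
By symmetry, let $d_A=2$. Bob performs the splitting of Lemma~\ref{L:first}. After outcome $j$, Alice measures in an eigenbasis of $H_j$. Each of her two projectors $Q$ has rank one and is a linear combination of $I$ and $H_j$. Hence $\Off(Q\otimes B_j)=0$, and Lemma~\ref{L:finish} applies.
\end{proof}

So no gap is possible in local dimensions below $3\times3$. Since any two orthogonal pure states are finitely identifiable~\cite{WSHV}, the example \eqref{E:intro} also uses the fewest pure states possible.

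\subsection{The supports span the space}

The next result covers every complete orthonormal basis, entangled or not.

\begin{theorem}\label{T:complete}
If $\sum_kP_k=I$, then $R^*=0$ implies that the states can be identified without error in $d_A+d_B-2$ rounds.
\end{theorem}

\begin{proof}
We use induction on $d_A+d_B$. If $d_A=1$, Bob needs one round, or none if $d_B=1$. So let $d_A\ge2$.

Here $\Off(E)=0$ means that $E$ commutes with every $P_k$. If some $B_j$ in Lemma~\ref{L:first} is not a multiple of the identity, consider $I\otimes B_j$. Otherwise consider $H_1\otimes I$. In either case we have a nonscalar Hermitian operator that acts on one party and commutes with every $P_k$. Let $Q$ be one of its spectral projectors, and let that party measure $\{Q,I-Q\}$.

After the outcome $Q$, state $k$ is supported in the range of $QP_k$. These projectors sum to the identity of a product space in which one local dimension is smaller. Each $QP_k$ is bounded above by a multiple of $\rho_k$. So the states proportional to the nonzero $QP_k$ are asymptotically identifiable, by the original strategies restricted to this space. By induction they are identified without error in $d_A+d_B-3$ rounds, and so are any states supported in the same ranges. The outcome $I-Q$ is treated in the same way.
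\end{proof}

\subsection{Implementing measurements}

A strategy stopped after $N$ rounds, together with a partition $(D_k)$ of the nodes of depth $N$, implements the measurement with operators $E_k=\sum_{v\in D_k}A_v\otimes B_v$. Call this a \emph{finite LOCC measurement}.

\begin{corollary}\label{C:measurements}
(a) A bipartite projective measurement that is a limit of finite LOCC measurements is itself a finite LOCC measurement.

(b) There is a three-outcome measurement on two qutrits that is a limit of finite LOCC measurements, but is not such a limit along any single strategy.
\end{corollary}

\begin{proof}
For (a), let $P_k$ be the nonzero projectors. The states $P_k/\tr P_k$ have $R^*=0$. Theorem~\ref{T:complete} gives a finite LOCC measurement with $E_kP_j=0$ for $j\ne k$, and hence $E_k=E_kP_k=P_k$.

For (b), take a limit point of the measurements in Corollary~\ref{C:upper}. It identifies the states \eqref{E:intro} without error. If it were a limit along a single strategy $\delta$, then $R_N(\delta)\to0$, contrary to Theorem~\ref{T:main}(b).
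\end{proof}

We do not determine the exact order of $R^N$ at the threshold, which lies between $N^{-8}$ and $N^{-4}$. Nor do we decide the separate question of whether identifiable states are always finitely identifiable.

\begin{thebibliography}{99}

\bibitem{KKB} M.~Kleinmann, H.~Kampermann, and D.~Bru\ss. Asymptotically perfect discrimination in the local-operation-and-classical-communication paradigm. \emph{Phys. Rev. A}, 84:042326, 2011.

\bibitem{FLM} H.~Fu, D.~Leung, and L.~Man\v{c}inska. When asymptotic LOCC offers no advantage over finite LOCC. arXiv:1312.5350, 2013.

\bibitem{WSHV} J.~Walgate, A.~J. Short, L.~Hardy, and V.~Vedral. Local distinguishability of multipartite orthogonal quantum states. \emph{Phys. Rev. Lett.}, 85:4972--4975, 2000.

\bibitem{Bennett} C.~H. Bennett, D.~P. DiVincenzo, C.~A. Fuchs, T.~Mor, E.~Rains, P.~W. Shor, J.~A. Smolin, and W.~K. Wootters. Quantum nonlocality without entanglement. \emph{Phys. Rev. A}, 59:1070--1091, 1999.

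\bibitem{CH} E.~Chitambar and M.-H. Hsieh. Asymptotic state discrimination and a strict hierarchy in distinguishability norms. \emph{J. Math. Phys.}, 55:112204, 2014.

\bibitem{Cohen} S.~M. Cohen. Local approximation for perfect discrimination of quantum states. arXiv:2207.03573, 2022.

\bibitem{CCL} E.~Chitambar, W.~Cui, and H.-K. Lo. Increasing entanglement monotones by separable operations. \emph{Phys. Rev. Lett.}, 108:240504, 2012.

\bibitem{CLMOW} E.~Chitambar, D.~Leung, L.~Man\v{c}inska, M.~Ozols, and A.~Winter. Everything you always wanted to know about LOCC (but were afraid to ask). \emph{Comm. Math. Phys.}, 328:303--326, 2014.

\bibitem{DGP} S.~Dayanik, C.~Goulding, and H.~V. Poor. Joint detection and identification of an unobservable change in the distribution of a random sequence. arXiv:0705.0043, 2007.

\bibitem{AH} R.~J. Aumann and S.~Hart. Bi-convexity and bi-martingales. \emph{Israel J. Math.}, 54:159--180, 1986.

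\bibitem{FL} B.~Fortescue and H.-K. Lo. Random bipartite entanglement from W and W-like states. \emph{Phys. Rev. Lett.}, 98:260501, 2007.

\bibitem{BGPW} M.~Braverman, A.~Garg, D.~Pankratov, and O.~Weinstein. From information to exact communication. In \emph{Proc. 45th ACM Symposium on Theory of Computing}, pages 151--160, 2013.

\bibitem{XD} Y.~Xin and R.~Duan. Local distinguishability of orthogonal $2\otimes3$ pure states. \emph{Phys. Rev. A}, 77:012315, 2008.

\bibitem{WH} J.~Walgate and L.~Hardy. Nonlocality, asymmetry, and distinguishing bipartite states. \emph{Phys. Rev. Lett.}, 89:147901, 2002.

\end{thebibliography}

\end{document}
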